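\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}

\title[Least squares and the variational principle]{A least squares approach to the variational principle for abstract pressure functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pressure function; Variational principle; Equilibrium state; Finitely additive measure}
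\subjclass[2020]{Primary: 37D35; Secondary: 28D20, 26A51}

\begin{document}

\begin{abstract}
By minimizing a sum of squares over the compact set of finitely additive probability measures, we give a short proof of the variational principle of Bi\'s, Carvalho, Mendes and Varandas for abstract pressure functions, including the existence of equilibrium states. The proof does not invoke the Hahn--Banach theorem, tangent functionals or a minimax theorem. The entropy function is concave, as stated in those authors' correction. We show that it is affine, as they originally claimed, exactly when the pressure preserves maxima.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{\emph{\textbf{Pressure and equilibrium states}}}

Since the work of Sinai, Ruelle, Bowen and Walters in the nineteen seventies, the variational principle has been the main link between topological dynamics and ergodic theory. It expresses the topological pressure of a potential as the supremum, over invariant probability measures, of the entropy plus the mean of the potential (cf.\ \cite[Chapter 9]{Wa}). This supremum need not be attained. Bi\'s, Carvalho, Mendes and Varandas \cite[Theorem 1]{BCMV} showed that the obstruction disappears when the entropy is defined from the pressure. Every monotone, translation invariant and convex function $\Gamma$ of a bounded potential satisfies a variational principle, and the supremum is always attained by a finitely additive probability measure. No dynamics is involved, and the result has since been applied, for instance, to non-autonomous systems \cite{Bis}.

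The original statement also says that the entropy function is affine. This is false in general, and the correction \cite{BCMVZ} replaces ``affine'' by ``concave'' (see also \cite[Theorem 12]{LMO}). It is the corrected theorem that we prove.

\subsubsection*{\emph{\textbf{The proofs from Convex Analysis}}}

The only substantial point in the theorem is the existence of a maximizing measure. The proof in \cite{BCMV} follows F\"ollmer and Schied \cite[Chapter 4]{FS}. It separates a point from an open convex set in a Banach space, shows that the separating functional is positive and does not vanish on constants, represents it by a measure, and then passes from the open set to its closure.

The shortest earlier proof that we know is the standard one written out by Cheridito, Kupper and Tangpi \cite[Section 2]{CKT}. The one-sided directional derivative of $\Gamma$ exists and is sublinear. By the Hahn--Banach extension theorem it dominates a linear functional. That functional is shown to be positive and continuous, and is finally identified with an integral. One can abridge this by quoting the existence of subgradients or the Fenchel--Moreau theorem, but these results already contain the point at issue. In all these versions the work is done by an infinite-dimensional extension or separation theorem, whose output must then be recognized as a probability measure.

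\subsubsection*{\emph{\textbf{Our contribution}}}

We look for the equilibrium state directly among probability measures. It has to satisfy a family of linear inequalities, and by compactness it is enough to satisfy finitely many of them. We choose a measure that minimizes the sum of the squared violations, and we move it towards a Dirac mass. The resulting first order condition, followed by one application of each axiom of pressure, shows that there is no violation.

This argument (Lemma~\ref{le:key}) replaces all the steps listed above, including the theorems quoted in them. Its prerequisites are Tychonoff's theorem for a product of intervals and the derivative of $u\mapsto \max\{u,0\}^2$. The gain lies in the length of the complete argument, and not in its set-theoretic assumptions. The Riesz representation theorem is needed only at the end, if one wants the maximizing measure to be regular or countably additive.

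The ingredients come from game theory and are not ours. Minimizing a Euclidean distance is the basis of the proof of the minimax theorem by von Neumann and Morgenstern \cite{vNM}. The sum of the squares of positive parts was used by Brown and von Neumann \cite{BvN}, and is related to Blackwell's approachability argument \cite{Bl}. The reduction to finitely many inequalities appears in Fan's minimax theorem \cite{Fan}, and Lemma~\ref{le:key} itself is a coherence theorem of de Finetti type, close to those of Heath and Sudderth \cite{HS}. What we add is the observation that this device applies directly to the axioms of a pressure function. None of these results is used below.

\section{Main results}

\subsection{The variational principle}

Let $X$ be a non-empty metric space with Borel $\sigma$-algebra $\mathfrak B$. As in \cite{BCMV}, the space of potentials $\bB$ is one of the following spaces of real functions: $B_m(X)$ (bounded and Borel), $C_b(X)$ (bounded and continuous) or $C_c(X)$ (continuous with compact support).

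We write $\cP_a(X)$ for the set of finitely additive maps $\mu\colon\mathfrak B\to[0,1]$ with $\mu(X)=1$, and $\cP(X)$ for the countably additive ones. A finitely additive probability measure on an algebra containing the closed sets is \emph{regular} if
\[
\mu(E)=\sup\,\{\mu(F)\colon F\subset E,\ F \text{ closed in } X\}
\]
for every $E$ in that algebra. We write $\cP_r(X)$ for the set of regular finitely additive probability measures on the algebra generated by the closed sets. On each of these three sets, the weak$^*$ topology is the one generated by the maps $\mu\mapsto\int\varphi\,d\mu$ with $\varphi\in\bB$.

\begin{definition}[\cite{BCMV}]
A \emph{pressure function} is a map $\Gamma\colon\bB\to\R$ such that, for all $\varphi,\psi\in\bB$, $c\in\R$ and $t\in[0,1]$:
\begin{enumerate}
\item[(C$_1$)] $\varphi\leqslant\psi$ implies $\Gamma(\varphi)\leqslant\Gamma(\psi)$;
\item[(C$_2$)] $\Gamma(\varphi+c)=\Gamma(\varphi)+c$;
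\item[(C$_3$)] $\Gamma(t\varphi+(1-t)\psi)\leqslant t\,\Gamma(\varphi)+(1-t)\,\Gamma(\psi)$.
\end{enumerate}
Its \emph{entropy function} is
\[
\fh(\mu)=\inf_{\psi\,\in\,\cA_\Gamma}\int\psi\,d\mu,
\qquad\text{where}\qquad
\cA_\Gamma=\{\psi\in\bB\colon\Gamma(-\psi)\leqslant0\}.
\]
\end{definition}

\begin{maintheorem}[\cite{BCMV,BCMVZ}]\label{thm:main}
Every pressure function $\Gamma\colon\bB\to\R$ has the following properties.
\begin{enumerate}
\item[\emph{(a)}] For every $\varphi\in\bB$,
\begin{equation}\label{eq:vp}
\Gamma(\varphi)=\max_{\mu\,\in\,\cP_a(X)}\Big\{\fh(\mu)+\int\varphi\,d\mu\Big\}.
\end{equation}
\item[\emph{(b)}] For every $\mu\in\cP_a(X)$,
\begin{equation}\label{eq:dual}
\fh(\mu)=\inf_{\varphi\,\in\,\bB}\Big\{\Gamma(\varphi)-\int\varphi\,d\mu\Big\}.
\end{equation}
\item[\emph{(c)}] The function $\fh\colon\cP_a(X)\to[-\infty,+\infty)$ is concave, and it is upper semi-continuous for both the weak$^*$ topology and the total variation distance. Every $\alpha\colon\cP_a(X)\to[-\infty,+\infty]$ that satisfies \eqref{eq:vp} in place of $\fh$, for all $\varphi\in\bB$, is bounded above by $\fh$.
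\smallskip
\item[\emph{(d)}] When $\bB=C_b(X)$, items \emph{(a)--(c)} also hold with $\cP_r(X)$ in place of $\cP_a(X)$. When $X$ is locally compact and $\bB=C_c(X)$, they also hold with $\cP(X)$ in place of $\cP_a(X)$, so a countably additive measure attains the maximum in \eqref{eq:vp}.
\end{enumerate}
\end{maintheorem}

A measure attaining the maximum in \eqref{eq:vp} is an \emph{equilibrium state} of $\varphi$. Two conventions of \cite{BCMV} need some care, and the next remarks explain why our reading of them loses nothing that is true.

\begin{remark}\label{rmk:regular}
The measures in $\cP_a(X)$ are described as regular in Section 2 of \cite{BCMV}, whereas in Section 3 there they are those which represent the positive normalized functionals on $\bB$. The latter means all finitely additive probability measures for $B_m(X)$, and $\cP_r(X)$ for $C_b(X)$. Theorem~\ref{thm:main} covers both cases. Regularity cannot be required for $B_m(X)$, and regularity on all Borel sets cannot be required for $C_b(X)$ (Examples~\ref{ex:Bm} and~\ref{ex:Cb}).
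\end{remark}

\begin{remark}\label{rmk:Cc}
Axiom (C$_2$) presupposes that $\bB$ contains the constants. For $\bB=C_c(X)$ this forces $X$ to be compact, and then $\bB=C_b(X)$. If one instead adjoins the constants to $C_c(X)$ on a non-compact space, countably additive equilibrium states may fail to exist (Example~\ref{ex:Cc}).
\end{remark}

\subsection{When the entropy is affine}

We call $\fh$ \emph{affine} if the equality $\fh(t\mu+(1-t)\nu)=t\,\fh(\mu)+(1-t)\,\fh(\nu)$ holds in $[-\infty,+\infty)$ for all $\mu,\nu\in\cP_a(X)$ and $0<t<1$. Our second result gives the exact range of validity of the remaining assertion of \cite[Theorem 1]{BCMV}.

\begin{maintheorem}\label{thm:affine}
The entropy function of a pressure function $\Gamma\colon\bB\to\R$ is affine if and only if
\begin{equation}\label{eq:max}
\Gamma(\max\{\varphi,\psi\})=\max\{\Gamma(\varphi),\Gamma(\psi)\}\qquad\forall\,\varphi,\psi\in\bB.
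\end{equation}
\end{maintheorem}

Functionals satisfying (C$_2$) and \eqref{eq:max} are known as idempotent, or Maslov, measures (cf.\ \cite[Section 2]{LMO}). Theorem~\ref{thm:affine} concerns the whole of $\cP_a(X)$, and does not prevent $\fh$ from being affine on a smaller set, such as the invariant measures of a map.

\section{Least squares: Proof of Theorem~\ref{thm:main}}

We first recall why $\cP_a(X)$ is compact. It is the subset of the cube $[0,1]^{\mathfrak B}$ defined by the closed conditions $\mu(X)=1$ and $\mu(E\cup E')=\mu(E)+\mu(E')$ for disjoint $E,E'$. By Tychonoff's theorem, it is compact in the product topology. The map $\mu\mapsto\int g\,d\mu$ is continuous in this topology when $g$ is a simple function. It is then continuous for every $g\in B_m(X)$, because $g$ is a uniform limit of simple functions $g_n$ and $|\int g\,d\mu-\int g_n\,d\mu|\leqslant\|g-g_n\|_\infty$ for all $\mu$.

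Write $u^+=\max\{u,0\}$. The function $u\mapsto(u^+)^2$ is differentiable on $\R$, with derivative $2u^+$.

\begin{lemma}\label{le:key}
Fix $\varphi\in\bB$ and let $K=\{g\in\bB\colon\Gamma(\varphi+g)\leqslant\Gamma(\varphi)\}$. There is $\mu\in\cP_a(X)$ such that $\int g\,d\mu\leqslant0$ for every $g\in K$.
\end{lemma}

\begin{proof}
Each inequality defines a closed subset of the compact space $\cP_a(X)$, so it suffices to treat finitely many $g_1,\dots,g_k\in K$. Let $\mu\in\cP_a(X)$ minimize the continuous function
\[
Q(\nu)=\sum_{i=1}^k\Big[\Big(\int g_i\,d\nu\Big)^{+}\Big]^2,
\]
and put $a_i=(\int g_i\,d\mu)^+$. We must show that $Q(\mu)=0$. For every $x\in X$, the minimality of $\mu$ and the identity $a_i\int g_i\,d\mu=a_i^2$ give
\begin{align*}
0\;\leqslant\;\frac12\,\frac{d}{dt}\Big|_{t=0^+}Q\big((1-t)\mu+t\delta_x\big)
&=\sum_i a_i\Big(g_i(x)-\int g_i\,d\mu\Big)\\
&=\sum_i a_i\,g_i(x)-Q(\mu).
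\end{align*}
Thus $Q(\mu)\leqslant\sum_i a_ig_i$ on $X$. If $Q(\mu)>0$, then $s=\sum_i a_i>0$, and (C$_2$), (C$_1$) and (C$_3$), in this order, yield
\begin{align*}
\Gamma(\varphi)+\frac{Q(\mu)}{s}
=\Gamma\Big(\varphi+\frac{Q(\mu)}{s}\Big)
&\leqslant\Gamma\Big(\sum_i\frac{a_i}{s}\,(\varphi+g_i)\Big)\\
&\leqslant\sum_i\frac{a_i}{s}\,\Gamma(\varphi+g_i)\;\leqslant\;\Gamma(\varphi),
\end{align*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items (b) and (c) follow from the definitions, as in \cite{BCMV,FS}.

\smallskip

(b) If $\varphi\in\bB$, then $\Gamma(\varphi)-\varphi\in\cA_\Gamma$ by (C$_2$), so
\begin{equation}\label{eq:easy}
\fh(\mu)\leqslant\Gamma(\varphi)-\int\varphi\,d\mu.
\end{equation}
If $\psi\in\cA_\Gamma$, then $\varphi=-\psi$ satisfies $\Gamma(\varphi)-\int\varphi\,d\mu\leqslant\int\psi\,d\mu$. Taking infima in these two inequalities proves \eqref{eq:dual}.

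\smallskip

(c) The function $\fh$ is an infimum of affine functions that are continuous in both topologies, so it is concave and upper semi-continuous. A function $\alpha$ as in the statement satisfies $\alpha(\mu)\leqslant\Gamma(\varphi)-\int\varphi\,d\mu$ for all $\varphi$ and $\mu$. Hence $\alpha\leqslant\fh$ by \eqref{eq:dual}.

\smallskip

(a) Fix $\varphi$ and take $K$ and $\mu$ from Lemma~\ref{le:key}. For $\psi\in\cA_\Gamma$, the function $g=\Gamma(\varphi)-\varphi-\psi$ lies in $K$, since $\Gamma(\varphi+g)=\Gamma(\varphi)+\Gamma(-\psi)\leqslant\Gamma(\varphi)$. Therefore $\Gamma(\varphi)\leqslant\int\psi\,d\mu+\int\varphi\,d\mu$. The infimum over $\psi$ gives $\Gamma(\varphi)\leqslant\fh(\mu)+\int\varphi\,d\mu$. By \eqref{eq:easy}, the opposite inequality holds for every measure.

\smallskip

(d) We use the Riesz representation theorem in the following form \cite[IV.6.2 and IV.6.3]{DS}: a positive linear functional $L$ on $C_b(X)$ with $L(1)=1$ is the integral with respect to an element of $\cP_r(X)$ and, if $X$ is compact, with respect to an element of $\cP(X)$. Recall that $X$ is compact and $\bB=C_b(X)$ when $\bB=C_c(X)$ (Remark~\ref{rmk:Cc}). In both cases we may therefore replace the measure found in (a) by one in the required class with the same integrals on $\bB$, and so with the same entropy. The proofs of (b), (c) and \eqref{eq:easy} do not depend on the class of measures.
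\end{proof}

\begin{remark}
The proof of Lemma~\ref{le:key} needs only a convex, weak$^*$ compact set of probability measures that contains the Dirac masses. For continuous potentials on a compact space, which is the usual setting in dynamics, it can be carried out word for word in $\cP(X)$. It then gives a countably additive equilibrium state at once.
\end{remark}

\section{Affine entropy functions: Proof of Theorem~\ref{thm:affine}}

Assume \eqref{eq:max}. If $\psi_1,\psi_2\in\cA_\Gamma$, then $\min\{\psi_1,\psi_2\}=-\max\{-\psi_1,-\psi_2\}$ also belongs to $\cA_\Gamma$. Using this function in the definition of $\fh$, we get
\[
\fh(t\mu+(1-t)\nu)\leqslant t\int\psi_1\,d\mu+(1-t)\int\psi_2\,d\nu .
\]
The infimum of the right-hand side over $\psi_1$ and $\psi_2$ is $t\,\fh(\mu)+(1-t)\,\fh(\nu)$. Since $\fh$ is concave, it is affine.

Conversely, assume that $\fh$ is affine. Given $\varphi,\psi\in\bB$, let $\mu\in\cP_a(X)$ be an equilibrium state of $\theta=\max\{\varphi,\psi\}$, and put $E=\{\varphi\geqslant\psi\}$ and $t=\mu(E)$. If $t=1$, then $\int\theta\,d\mu=\int\varphi\,d\mu$, so $\Gamma(\theta)\leqslant\Gamma(\varphi)$ by \eqref{eq:easy}. Likewise $\Gamma(\theta)\leqslant\Gamma(\psi)$ if $t=0$. Otherwise $\mu=t\mu_1+(1-t)\mu_2$, where $\mu_1$ and $\mu_2$ are the normalized restrictions of $\mu$ to $E$ and $X\setminus E$, and
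\begin{align*}
\Gamma(\theta)&=t\Big(\fh(\mu_1)+\int\varphi\,d\mu_1\Big)+(1-t)\Big(\fh(\mu_2)+\int\psi\,d\mu_2\Big)\\
&\leqslant t\,\Gamma(\varphi)+(1-t)\,\Gamma(\psi).
\end{align*}
In every case $\Gamma(\theta)\leqslant\max\{\Gamma(\varphi),\Gamma(\psi)\}$, and (C$_1$) gives the opposite inequality. \qed

\begin{example}\label{ex:affine}
Let $X=\{0,1\}$ and $\Gamma(\varphi)=\log(e^{\varphi(0)}+e^{\varphi(1)})$. This is a pressure function, convex by H\"older's inequality. Formula \eqref{eq:dual} gives $\fh(\delta_0)=\fh(\delta_1)=0$. It also gives $\fh(\frac12\delta_0+\frac12\delta_1)=\log2$, because $e^a+e^b\geqslant2e^{(a+b)/2}$ with equality when $a=b$. So $\fh$ is not affine. The argument for affinity in \cite[Section 3]{BCMV} applies monotone convergence for nets to the family $\cA_\Gamma$, which need not be directed downwards.
\end{example}

\section{Examples without regular or countably additive equilibrium states}

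We close by justifying Remarks~\ref{rmk:regular} and~\ref{rmk:Cc}. Letting $t\to+\infty$ in the inequality $\fh(\mu)\leqslant\Gamma(t\varphi)-t\int\varphi\,d\mu$, we see that
\begin{equation}\label{eq:null}
\fh(\mu)>-\infty\ \text{ and }\ \Gamma(t\varphi)=0\ \ \forall\,t>0
\qquad\Longrightarrow\qquad\int\varphi\,d\mu\leqslant0.
\end{equation}
In each example, $\fh$ equals $-\infty$ on the class of measures in question. So \eqref{eq:vp} fails on that class, even with a supremum in place of the maximum.

\begin{example}\label{ex:Bm}
On $B_m([0,1])$, consider the pressure function $\Gamma(\varphi)=\limsup_{n\to\infty}\varphi(1/n)$, and suppose that $\fh(\mu)>-\infty$. Applying \eqref{eq:null} to indicator functions, we find that $\mu$ vanishes on $\{0\}$ and on every compact subset of $(0,1]$. Thus $\mu((0,1])=1$, and $\mu$ is not regular, even on open sets.
\end{example}

\begin{example}\label{ex:Cb}
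By a theorem of van Douwen \cite[1.5]{vD}, the Stone--\v Cech compactification $\beta\R$ contains a point $p$ that lies in the closure of no nowhere dense subset of $\R$. For $\varphi\in C_b(\R)$, let $\Gamma(\varphi)$ be the value at $p$ of the continuous extension of $\varphi$. This is a linear pressure function. Suppose that $\mu\in\cP_a(\R)$ and $\fh(\mu)>-\infty$. If $F\subset\R$ is closed and nowhere dense, Urysohn's lemma in $\beta\R$ gives $\varphi\in C_b(\R)$ with $\varphi\geqslant\mathbf 1_F$ and $\Gamma(\varphi)=0$. Hence $\mu(F)=0$ by \eqref{eq:null}. Every closed subset of $\R$ contained in $\mathbb Q$ or in $\R\setminus\mathbb Q$ is nowhere dense. Regularity on these two Borel sets would therefore give $\mu(\R)=0$.
\end{example}

\begin{example}\label{ex:Cc}
Adjoining the constants to $C_c(\mathbb N)$ gives the space of eventually constant sequences. On it, $\Gamma(\varphi)=\lim_{n\to\infty}\varphi(n)$ satisfies (C$_1$)--(C$_3$), and \eqref{eq:easy} and \eqref{eq:null} hold with the same proofs. If $\fh(\mu)>-\infty$, then $\mu(\{n\})=0$ for every $n$, so $\mu$ is not countably additive.
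\end{example}

\begin{thebibliography}{99}

\bibitem{Bis}
A. Bi\'s.
\newblock \emph{Variational principles for nonautonomous dynamical systems.}
\newblock ArXiv:2603.07801.

\bibitem{BCMV}
A. Bi\'s, M. Carvalho, M. Mendes and P. Varandas.
\newblock \emph{A convex analysis approach to entropy functions, variational principles and equilibrium states.}
\newblock Comm. Math. Phys. 394 (2022) 215--256. ArXiv:2009.07212.

\bibitem{BCMVZ}
A. Bi\'s, M. Carvalho, M. Mendes, P. Varandas and X. Zhong.
\newblock \emph{Correction: A convex analysis approach to entropy functions, variational principles and equilibrium states.}
\newblock Comm. Math. Phys. 401 (2023) 3335--3342.

\bibitem{Bl}
D. Blackwell.
\newblock \emph{An analog of the minimax theorem for vector payoffs.}
\newblock Pacific J. Math. 6 (1956) 1--8.

\bibitem{BvN}
G. W. Brown and J. von Neumann.
\newblock \emph{Solutions of games by differential equations.}
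\newblock Contributions to the Theory of Games I, Ann. of Math. Studies 24, Princeton University Press, 1950, 73--79.

\bibitem{CKT}
P. Cheridito, M. Kupper and L. Tangpi.
\newblock \emph{Representation of increasing convex functionals with countably additive measures.}
\newblock Studia Math. 260 (2021) 121--140. ArXiv:1502.05763.

\bibitem{vD}
E. K. van Douwen.
\newblock \emph{Remote points.}
\newblock Dissertationes Math. 188 (1981). Announced in Bull. Amer. Math. Soc. 84 (1978) 161--163.

\bibitem{DS}
N. Dunford and J. Schwartz.
\newblock Linear Operators, Part I.
\newblock Interscience, New York, 1958.

\bibitem{Fan}
K. Fan.
\newblock \emph{Minimax theorems.}
\newblock Proc. Nat. Acad. Sci. U.S.A. 39 (1953) 42--47.

\bibitem{FS}
H. F\"ollmer and A. Schied.
\newblock Stochastic Finance: An Introduction in Discrete Time.
\newblock De Gruyter, Berlin, 2002.

\bibitem{HS}
D. C. Heath and W. D. Sudderth.
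\newblock \emph{On a theorem of de Finetti, oddsmaking, and game theory.}
\newblock Ann. Math. Statist. 43:6 (1972) 2072--2077.

\bibitem{LMO}
A. O. Lopes, J. K. Mengue and E. R. Oliveira.
\newblock \emph{Idempotent approach to level-2 variational principles in Thermodynamical Formalism.}
\newblock ArXiv:2409.19203.

\bibitem{vNM}
J. von Neumann and O. Morgenstern.
\newblock Theory of Games and Economic Behavior.
\newblock Princeton University Press, 1944.

\bibitem{Wa}
P. Walters.
\newblock An Introduction to Ergodic Theory.
\newblock Graduate Texts in Mathematics 79, Springer-Verlag, New York, 1982.

\end{thebibliography}

\end{document}
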